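# Going below the Ajtai–Komlós–Szemerédi bound in flag graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $k\ge5$, the graphs which show that $r(k,n)=n^{k-1+o(1)}$ are built from incident point–hyperplane pairs, and they avoid $K_k$ by a dimension argument. We show that no graph which avoids $K_k$ in this way attains the Ajtai–Komlós–Szemerédi bound $O(n^{k-1}/\log^{k-2}n)$. For fixed $k\ge4$, a flag graph of rank $k$ with independence number less than $n$ has
$$O\Big(\frac{n^{k-1}}{\log^{k-2}n\,(\log\log n)^{k-3}}\Big)$$
vertices. For Bradač's graphs with $k\ge5$, the exponent $k-3$ becomes $k-2$, however the flags are chosen and ordered. Both bounds come from a strengthening of the Ajtai–Komlós–Szemerédi argument for general $K_k$-free graphs.

## 1 Introduction

Is the bound of Ajtai, Komlós and Szemerédi the true order of the off-diagonal Ramsey number? In 1980 they proved [1] that for fixed $k\ge3$,
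$$r(k,n)=O\Big(\frac{n^{k-1}}{\log^{k-2}n}\Big),\tag{1}$$
and Kim [6] matched this for $k=3$. The exponent of $n$ was found by Mattheus and Verstraete [10] for $k=4$ and by Bradač [3] for every $k$. Two preprints of OpenAI [11, 12] then gave
$$r(k,n)\ge\frac{n^{k-1}}{(\log n)^{k-2+o(1)}}\tag{2}$$
for $k\ge5$. Chen [4] and Lin and Zhang [8] deduced the case $k=4$. The remaining gap is the $o(1)$.

The same question lies behind the problem of counting cliques. Let $N$ be at least a large constant times the right side of (1). Extending work of Bohman and Mubayi [2], Post [13] showed that an $N$-vertex graph with no independent set of size $n$ then has $\Omega\big(N^k(\log n/n)^{\binom k2}/\log n\big)$ copies of $K_k$. He also showed that this count is best possible if (1) is tight. In that case cliques become abundant as soon as they are forced.

The natural way to prove that (1) is tight is to sharpen the analysis of Bradač's graphs. To our knowledge they are the only source of the exponent $k-1$ for $k\ge5$, including in (2). We show that this approach cannot succeed. The bound (1) drops by a power of $\log\log n$ for these graphs, and for every graph that avoids $K_k$ by the same kind of argument.

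We do not determine the order of $r(k,n)$, and we do not improve (1) for arbitrary graphs.

### 1.1 Main Results

We first isolate the dimension argument in combinatorial form.

**Definition.** A *flag system* on $V=\{1,\dots,N\}$ assigns to each $v\in V$ a set $H_v\subseteq V$ containing $v$. A *flat* is a nonempty intersection of one or more of the sets $H_v$. The system has *rank $k$* if every chain of flats has at most $k-1$ members. Its *flag graph* joins $u<v$ when $v\in H_u$ and $u\notin H_v$.

A flag graph of rank $k$ is $K_k$-free. Indeed, if $v_1<\dots<v_k$ were a clique, then $H_{v_1}\cap\dots\cap H_{v_i}$ would contain $v_i$, and $H_{v_{i+1}}$ would not. This would give a chain of $k$ flats.

The main example comes from nonzero vectors $a_v,b_v\in\mathbb F^k$ with $\langle a_v,b_v\rangle=0$, where repetitions are allowed. Put $H_u=\{v:\langle a_u,b_v\rangle=0\}$. A flat is determined by the span of its vectors $b_v$, which is a nonzero proper subspace, so the system has rank $k$. We call the result a *flag graph over $\mathbb F$*. Incident points and hyperplanes of any matroid of rank $k$ work in the same way.

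**Theorem 1.1 (Bradač [3]).** *Fix $k\ge3$. For large $n$, there are $q\le n$ and a flag graph of rank $k$ over $\mathbb F_q$ with $\Omega(n^{k-1}/\log^{2k-4}n)$ vertices and no independent set of size $n$.*

Our main theorem bounds the whole class strictly below (1).

**Theorem 1.2.** *For each $k\ge4$ there is $C$ such that the following holds for large $n$. If an $N$-vertex flag graph of rank $k$ has no independent set of size $n$, then*
$$N\le\frac{C\,n^{k-1}}{\log^{k-2}n\,(\log\log n)^{k-3}}.$$

In the setting of Theorem 1.1 we gain one more factor.

**Theorem 1.3.** *For each $k\ge5$ there is $C$ such that the following holds for large $n$ and every prime power $q\le n$. If an $N$-vertex flag graph of rank $k$ over $\mathbb F_q$ has no independent set of size $n$, then*
$$N\le\frac{C\,n^{k-1}}{(\log n\,\log\log n)^{k-2}}.$$

Neither theorem assumes anything about how the flags are selected or ordered. Deleting edges cannot decrease the independence number, so both also cover all subgraphs. In particular, no sampling, reordering or deletion applied to these graphs can remove the $o(1)$ from (2).

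Both results follow from a theorem about arbitrary $K_k$-free graphs.

**Definition.** Let $G$ be a graph on $\{1,\dots,N\}$, where $N=JM$. Let $V_1,\dots,V_J$ be the consecutive intervals of length $M$, and put $D_j=2^{J-j}$. A *grouping of depth $J$* consists of families $\mathcal G_1,\dots,\mathcal G_J$, whose members are called *groups*. The groups in $\mathcal G_j$ are disjoint independent subsets of $V_j$, each of size $D_j$, and they cover at least half of $V_j$. Write $N^+(g)$ for the set of vertices with an earlier neighbor in $g$. The grouping has *density $\rho$* if
$$\sum_{g\in\mathcal G_i}|N^+(g)\cap V_j|\le\frac{\rho M^2}{D_i}\qquad\text{for all }i\le j.\tag{3}$$

Thus (3) says that an average group, whatever its size, has about $\rho M$ or fewer later neighbors in each interval.

**Theorem 1.4.** *For each $k\ge4$ there is $c>0$ such that the following holds for large $n$. Let $G$ be a $K_k$-free graph on $N\ge n^{k-1}/\log^{2k}n$ vertices with no independent set of size $n$. If $G$ has a grouping of depth $J\le\log\log n$ and density $\rho$, then*
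$$\rho\ge cJ\,\frac{\log n}{n}.$$

For $J=1$ the groups are single vertices, and this is the density bound behind (1). Theorem 1.4 multiplies that bound by $J$ when vertices share their later neighbors. We will see that such sharing is forced in a flag graph.

### 1.2 Warm-up: the basic argument

Suppose that a group of size $D$ has no more later neighbors than a single vertex. After contraction, it sends out as many edges as one vertex but receives $D$ times as many. So using groups of one size gains nothing.

If the sizes halve from each interval to the next, however, the edges that a group receives from earlier intervals form a geometric series. The contracted graph then has degeneracy $O(\rho N/J)$ in place of $O(\rho N)$. To exploit this we use a theorem of Martinsson [9]. We include his short argument, without optimizing the constant.

**Lemma 1.5 (Martinsson).** *Let $\Gamma$ be an ordered triangle-free graph in which each vertex has at most $\Delta$ earlier neighbors, where $\Delta>1$. There is a random independent set which contains each vertex with probability at least $\log\Delta/(16\Delta)$.*

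*Proof.* Give every vertex the weight $w=\log\Delta/(4\Delta)$, and process the vertices in order. Let $Y_u$ be the weight of $u$ when it is reached. Select $u$ with probability $1-e^{-Y_u}$. If $u$ is selected, set the weights of its later neighbors to zero. Otherwise multiply them by $e^{Y_u}$. The selected vertices form an independent set, and each step preserves the expected weight of every vertex.

Fix $v$, and let $S$ be its set of earlier neighbors. Consider the modified process in which the vertices of $S$ are never selected, and write $\widetilde{\mathbb E}$ for its expectation. In this process $Y_v=w\exp(\sum_{u\in S}Y_u)$.

Take a history before $v$ in which no vertex of $S$ is selected. Its original probability is $w/Y_v$ times its modified probability. All other histories give $Y_v=0$. Hence
$$\mathbb P[v\text{ is selected}]=w\,\widetilde{\mathbb E}\Big[\frac{1-e^{-Y_v}}{Y_v}\Big].$$

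As $S$ is independent, the modified steps do not change any weight in $S$. So $\widetilde{\mathbb E}\sum_{u\in S}Y_u\le\Delta w=\frac14\log\Delta$. By Markov's inequality, $Y_v\le w\sqrt\Delta\le1$ with modified probability at least $1/2$. On that event the fraction above is at least $1/2$. Thus $v$ is selected with probability at least $w/4$. ∎

As in [1], sampling lets us allow some triangles.

**Corollary 1.6.** *Let $64\le T\le\Delta^3$. Suppose each vertex of an ordered graph has at most $\Delta$ earlier neighbors and lies in at most $\Delta^2/T$ triangles. Then some random independent set contains each vertex with probability at least $\log T/(384\Delta)$.*

*Proof.* Sample the vertices independently with probability $\pi=T^{1/3}/\Delta$. Discard each sampled vertex which has more than $4T^{1/3}$ earlier sampled neighbors or lies in a sampled triangle. For a sampled vertex, these events have probabilities at most $1/4$ and $T^{-1/3}\le1/4$. So each vertex remains with probability at least $\pi/2$.

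Apply Lemma 1.5 to the remaining graph with parameter $4T^{1/3}$. Each vertex is chosen with probability at least
$$\frac\pi2\cdot\frac{\log(4T^{1/3})}{64T^{1/3}}\ge\frac{\log T}{384\Delta}.\qquad∎$$

Given a grouping of $G$, let $\Gamma$ be the graph on the groups in which two groups are adjacent when $G$ has an edge between them.

**Lemma 1.7.** *Suppose $G$ has a grouping of depth $J$ and density $\rho$, and put $\Delta=8\rho M$. If each group lies in at most $\Delta^2/T$ triangles of $\Gamma$, where $64\le T\le\Delta^3$, then*
$$\alpha(G)\ge\frac{J\log T}{12288\,\rho}.$$

*Proof.* Order the groups by interval, and arbitrarily within each interval. For $i\le j$, an edge of $\Gamma$ between $\mathcal G_i$ and $\mathcal G_j$ is witnessed by a pair $(g,v)$ with $g\in\mathcal G_i$ and $v\in N^+(g)\cap V_j$. Different edges have different witnesses. By (3), the numbers of earlier neighbors of the groups in $\mathcal G_j$ therefore sum to at most
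$$\sum_{i\le j}\frac{\rho M^2}{D_i}\le\frac{2\rho M^2}{D_j}.$$
There are at least $M/(2D_j)$ such groups, so the average is at most $4\rho M$.

Discard the groups with more than $\Delta$ earlier neighbors. This removes at most half of each $\mathcal G_j$, so the remaining groups cover at least $N/4$ vertices. Apply Corollary 1.6 to them. The union of the chosen groups is independent in $G$, and its expected size is at least
$$\frac{JM}{4}\cdot\frac{\log T}{384\cdot8\rho M}.\qquad∎$$

## 2 Proofs of the main results

Throughout, $k\ge4$ is fixed and $n$ is sufficiently large. We often use the Erdős–Szekeres bound $r(h,n)\le n^{h-1}$.

To apply Lemma 1.7 we must bound the triangles of $\Gamma$. Contraction can create triangles which are absent from $G$, so we show that no set of about the size of a neighborhood is dense. We use the following clique count of Bohman and Mubayi [2], in the form given by Post [13, Theorem 1.2].

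**Theorem 2.1.** *For $s\ge2$, a graph with $t\ge2n^{s-1}$ vertices and no independent set of size $n$ has at least $\frac12\binom ts n^{-\binom s2}$ copies of $K_s$.*

**Lemma 2.2.** *Put $s=k-2$ and $\varepsilon=1/(10k)$. In a $K_k$-free graph with no independent set of size $n$, every set $X$ of at most $n^{s+\varepsilon}$ vertices spans fewer than $n^{2s-\varepsilon}$ edges.*

*Proof.* Suppose not. Then some nonempty $X'\subseteq X$ induces minimum degree at least $n^{s-2\varepsilon}$. Fix $x\in X'$ and let $Y$ be its neighborhood in $X'$. Since $Y$ is $K_{k-1}$-free, we have $n^{s-2\varepsilon}\le|Y|\le n^s$.

There are at least $n^{2s-4\varepsilon}$ adjacent pairs in $Y\times X'$. Let $Z$ be the set of vertices of $X'$ with at least $n^{s-6\varepsilon}$ neighbors in $Y$. The other vertices of $X'$ account for at most $n^{2s-5\varepsilon}$ pairs, so $|Z|\ge\frac12n^{s-4\varepsilon}$. By Theorem 2.1, each $z\in Z$ is joined to
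$$\Omega\big(n^{s^2-\binom s2-6s\varepsilon}\big)$$
copies of $K_s$ in $Y$.

On the other hand, the common neighborhood in $Y$ of an $i$-clique of $Y$ is $K_{k-1-i}$-free, so it has at most $n^{s-i}$ vertices. Hence $Y$ contains at most $\prod_{i=0}^{s-1}n^{s-i}=n^{s^2-\binom s2}$ copies of $K_s$.

It follows that some $K_s$ has $\Omega(n^{s-(6s+4)\varepsilon})$ common neighbors. This exceeds $n$, because $s\ge2$ and $(6s+4)\varepsilon<3/5$. But the common neighborhood of a $K_{k-2}$ is independent, a contradiction. ∎

*Proof of Theorem 1.4.* A grouping of density less than $1/n$ also has density $1/n$, for which the conclusion is false. So it suffices to treat $\rho\ge1/n$. With $s$ and $\varepsilon$ as above, we then have $\Delta=8\rho M\ge n^{s-o(1)}$.

Every vertex of $G$ has at most $n^s$ neighbors, and every group has at most $2^J\le\log n$ vertices. So the groups adjacent to a fixed group $g$ cover a set $X$ of at most $n^s\log^2n$ vertices. The number of triangles of $\Gamma$ through $g$ is at most the number of edges of $G[X]$. By Lemma 2.2, this is less than $n^{2s-\varepsilon}$.

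We may therefore apply Lemma 1.7 with $T=n^{\varepsilon/2}$. It gives $n>\varepsilon J\log n/(24576\rho)$. ∎

### 2.1 Groupings in flag graphs

Put $d=k-1\ge3$. Let $G$ be the flag graph of a system of rank $k$, and suppose $\alpha(G)<n$. The *height* of a flat $Q$ is the largest number of members in a chain of flats with top member $Q$. Heights lie between $1$ and $d$. If a nonempty set $S$ lies in some $H_u$, let $\langle S\rangle$ be the intersection of all the sets $H_u$ containing it.

We record two operations on flag systems.

**Restriction.** Restricting the system to $V'\subseteq V$ gives a system of rank $k$ whose flag graph is $G[V']$. Indeed, a flat $Q'$ of the restriction lifts to the flat $\bigcap\{H_v:v\in V',\,Q'\subseteq H_v\}$. This lift preserves inclusions and meets $V'$ in exactly $Q'$, so chains lift to chains.

**Duality.** Put $H_v^*=\{u:v\in H_u\}$, and call the flats of this system *dual flats*. To a dual flat $P=\bigcap_{v\in S}H_v^*$, associate the flat
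$$P^*=\bigcap_{u\in P}H_u=\langle S\rangle.$$
Then $P=\{u:P^*\subseteq H_u\}$. So $P\mapsto P^*$ is injective and reverses inclusions, and the dual system also has rank $k$. With the order of $V$ reversed, its flag graph is again $G$.

**Lemma 2.3.** *A flat or dual flat of height $h$ has at most $n+n^{h-1}$ elements.*

*Proof.* By duality it suffices to treat a flat $Q$. The vertices $v\in Q$ with $Q\subseteq H_v$ form an independent set, so there are fewer than $n$ of them.

If $v_1<\dots<v_j$ is a clique among the other vertices of $Q$, then
$$Q\supsetneq Q\cap H_{v_1}\supsetneq\dots\supsetneq Q\cap H_{v_1}\cap\dots\cap H_{v_j}$$
is a chain of $j+1$ flats. Hence those vertices span no $K_h$, and there are at most $n^{h-1}$ of them. ∎

Write $e(X,Y)=\sum_{u\in X}|H_u\cap Y|$. The next lemma is a double count in the style of Kővári, Sós and Turán [7]. Its first part forces many vertices to have the same set $H_u$.

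**Lemma 2.4.**

*(a) If $t\ge4n^{d-2}$, then at most $(2N/t)^d$ distinct sets $H_u$ have size at least $t$.*

*(b) For all $X,Y\subseteq V$,*
$$e(X,Y)\le4n^{d-2}|X|+4n^{1/(d-1)}|X|^{1-1/(d-1)}|Y|.$$

*Proof.* Fix $Y$, and call $u$ *rich* if $|H_u\cap Y|\ge4n^{d-2}$. By Lemma 2.3, a flat of height less than $d$ has at most $2n^{d-2}$ elements. So if $u$ is rich, then $H_u$ has height $d$, and each flat properly inside it contains at most half of $H_u\cap Y$.

For rich $u$ and $j\le d$, call a sequence $y_1,\dots,y_j$ in $H_u\cap Y$ *generic for $u$* if, for every $i<j$,
$$\langle y_1,\dots,y_i\rangle=H_u\qquad\text{or}\qquad y_{i+1}\notin\langle y_1,\dots,y_i\rangle.$$
There are at least $(|H_u\cap Y|/2)^j$ generic sequences. For each of them, induction shows that $\langle y_1,\dots,y_j\rangle$ has height at least $j$.

For (a), take $Y=V$ and $j=d$. A generic sequence satisfies $\langle y_1,\dots,y_d\rangle=H_u$, so it determines the set $H_u$. There are $N^d$ sequences in all, and each set of size at least $t$ uses at least $(t/2)^d$ of them.

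For (b), take $j=d-1$. Suppose a sequence is generic for some vertex, and let $P=\bigcap_iH_{y_i}^*$. Then $P^*=\langle y_1,\dots,y_{d-1}\rangle$ has height at least $d-1$. The dual flat $P$ has height at most $2$, since otherwise duality would give a chain of $d+1$ flats. Thus $|P|\le2n$, and the sequence is generic for at most $2n$ vertices. It follows that
$$\sum_{u\text{ rich}}|H_u\cap Y|^{d-1}\le2^d\,n\,|Y|^{d-1}.$$
Hölder's inequality bounds the contribution of the rich vertices of $X$ by the second term in (b). The other vertices contribute at most the first term. ∎

From now on, put $J=\lfloor\log\log n/(4d)\rfloor$. We consider $N=JM$ in the range
$$\frac{n^d}{\log^{2k}n}\le N\le\frac{n^d}{\log^{d-1}n}.\tag{4}$$

**Lemma 2.5.** *Assume (4). Suppose that $\rho\ge(n/N)^{1/(d-1)}$ and that $e(V_i,V_j)\le\rho M^2$ for all $i\le j$. Then $G$ has a grouping of depth $J$ and density $2\rho$. Consequently, with $c$ as in Theorem 1.4,*
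$$2\rho\ge cJ\,\frac{\log n}{n}.\tag{5}$$

*Proof.* Put $D=2^J\le(\log n)^{1/(4d)}$. The assumptions give $\rho\ge\log n/n$, and hence
$$N\rho^d\ge n\rho\ge\log n.\tag{6}$$

Call $u$ *heavy* if $|H_u|\ge\rho M/D$, and *light* otherwise. This threshold is at least $n^{d-1-o(1)}$. By Lemma 2.4(a), the heavy vertices have at most $(2JD/\rho)^d$ distinct sets $H_u$.

Fix $j$, and divide the heavy vertices of $V_j$ into classes according to $H_u$. Each class is independent, because $H_u=H_v$ implies $u\in H_v$. Split each class into groups of size $D_j$, leaving fewer than $D$ of its vertices unused.

From the light vertices of $V_j$, repeatedly remove independent sets of size $D_j$, and use these as further groups. Since $G$ is $K_k$-free, fewer than $D^d$ light vertices remain. By (6), the number of unused vertices of $V_j$ is at most
$$D\Big(\frac{2JD}{\rho}\Big)^d+D^d\le M\,\frac{JD\,(2JD)^d}{\log n}+D^d=o(M).$$
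Here we used $D^{d+1}\le(\log n)^{1/3}$. So we have a grouping of depth $J$.

It remains to check its density. A heavy group $g\in\mathcal G_i$ has $N^+(g)\subseteq H_u$ for each $u\in g$. Averaging over $u$, the heavy groups contribute at most $e(V_i,V_j)/D_i\le\rho M^2/D_i$ to the left side of (3). A light group has $|N^+(g)|\le\rho M$, and $\mathcal G_i$ has at most $M/D_i$ groups. So the light groups also contribute at most $\rho M^2/D_i$. Theorem 1.4 now gives (5). ∎

The two theorems now differ only in the bound used for $e(V_i,V_j)$. Put $A=(10/c)^{d-1}$.

*Proof of Theorem 1.2.* Suppose that $G$ has more than $2An^d/(J^{d-2}\log^{d-1}n)$ vertices. Restrict to the first $N$ vertices, where $N$ is the largest multiple of $J$ not exceeding this number. Since $d\ge3$ and $J\to\infty$, condition (4) holds.

We have $n^{d-2}/M=n^{-2+o(1)}$. So Lemma 2.4(b) gives $e(V_i,V_j)\le\rho M^2$ with
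$$\rho=5\Big(\frac nM\Big)^{1/(d-1)}=5\Big(\frac{nJ}{N}\Big)^{1/(d-1)}.$$
Substituting this into (5) and rearranging gives
$$N\le\frac{An^d}{J^{d-2}\log^{d-1}n},$$
a contradiction. As $d=k-1$ and $J=\Theta(\log\log n)$, the theorem follows. ∎

*Proof of Theorem 1.3.* Now $d\ge4$. Suppose that $G$ has more than $2An^d/(J\log n)^{d-1}$ vertices. Restrict as before to $N$ vertices, the largest multiple of $J$ not exceeding this number. Again (4) holds.

Let $B$ be the hyperplane–point incidence matrix of the projective space of $\mathbb F_q^{d+1}$, and let $\theta$ be its density. This matrix is regular, and $BB^{\mathsf T}$ equals $q^{d-1}I$ plus a multiple of the all-ones matrix. So subtracting $\theta$ from every entry of $B$ leaves a matrix of norm $q^{(d-1)/2}$.

For $X,Y\subseteq V$, let the vector $x$ count the vertices of $X$ by the projective class of $a_u$. Let $y$ count the vertices of $Y$ by the class of $b_v$. Vertices with proportional vectors $a_u$ are pairwise nonadjacent, and the same holds for the vectors $b_v$. Thus all entries of $x$ and $y$ are less than $n$, which gives $\|x\|^2\le n|X|$ and $\|y\|^2\le n|Y|$.

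Since $e(X,Y)=x^{\mathsf T}By$, all sets $X,Y$ of size at least $M$ satisfy
$$\Big|\frac{e(X,Y)}{|X||Y|}-\theta\Big|\le\frac{q^{(d-1)/2}\,n}{M}\le n^{-3/2+o(1)}.$$
Apply this to $(V_i,V_j)$ and to $(V,V)$, and bound $e(V,V)$ by Lemma 2.4(b). We obtain
$$\frac{e(V_i,V_j)}{M^2}\le\frac{e(V,V)}{N^2}+n^{-3/2+o(1)}\le5\Big(\frac nN\Big)^{1/(d-1)}.$$
With this value of $\rho$, inequality (5) gives $N\le An^d/(J\log n)^{d-1}$, a contradiction. ∎

## 3 Concluding Remarks

The obstruction comes from the logarithm in (1) itself. A graph attaining (1) has density $\rho=\Theta(\log n/n)$ and $N=\Theta(\rho^{-(k-1)}\log n)$ vertices. A flag system of rank $k$ has only $O(\rho^{-(k-1)})$ distinct sets $H_u$ of that density. So these sets must repeat about $\log n$ times, which is enough for a grouping of depth $\Theta(\log\log n)$.

Any proof that (1) is tight must therefore exclude $K_k$ by some other mechanism. For $k=4$, such mechanisms appear in the graphs of Mattheus and Verstraete [10] and of Han, Ihringer and Van Maldeghem [5], and our theorems on flag graphs do not address them. For larger $k$ we know of no alternative that reaches the exponent $k-1$. This raises the possibility that the hypothesis of Post's conditional theorem fails.

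**Problem 3.1.** Is $r(k,n)=o(n^{k-1}/\log^{k-2}n)$ for some $k\ge5$?

Theorem 1.2 loses one factor of $\log\log n$ relative to Theorem 1.3. The reason is that in a general flag system we cannot rule out that the intervals $V_j$ are denser than the whole graph.

**Problem 3.2.** Does the bound of Theorem 1.3 hold for every flag graph of rank $k\ge4$?
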